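# Logarithmic connections and equivariant bundles on arbitrary toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the principal bundles that admit a logarithmic connection, for every normal toric variety and every linear algebraic structure group in characteristic zero. They are the bundles that agree, étale locally over the affinization, with a bundle equivariant for a finite cover of the torus. For complete varieties we determine exactly which covers are needed. This also corrects the criterion stated in the literature for reductive groups, which fails for $\mathrm{SL}_2$. Finally, we remove the completeness hypothesis from Klyachko's criterion for vector bundles, in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field, of characteristic zero except in Theorem C, Lemma 3.1 and §6. Let $X$ be a normal toric variety with torus $T$, character lattice $M$, affine charts $U_\sigma$ and boundary $D=X\setminus T$. Put
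$$R=\Gamma(X,\mathcal O_X)=k[C\cap M],\qquad Y=\operatorname{Spec}R,$$
where $C$ is the cone dual to the support of the fan. Let $G$ be a linear algebraic group, not necessarily connected or reductive. Principal bundles are étale locally trivial, and logarithmic connections have poles along $D$.

### Previous results

* Klyachko [Kl, Proposition 1.2.1] proved that a vector bundle $E$ on a complete toric variety admits an equivariant structure if and only if $t^*E\cong E$ for all $t\in T$.
* Biswas, Muñoz and Sánchez [BMS] showed that, for smooth complete $X$, this is equivalent to the existence of a logarithmic connection.
* Biswas, Dey and Poddar [BDP] proved that equivariant principal bundles have integrable logarithmic connections. Their main theorem asserts that, for smooth projective $X$ and connected reductive $G$, a bundle with a logarithmic connection is equivariant.
* Dasgupta, Khan and Poddar [DKP, §6] state this equivalence for normal projective $X$ and reductive $G$. It is the most general such statement I know.
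* For compact manifolds with trivial logarithmic tangent bundle, Azad, Biswas and Khadam [ABK, Theorem 4.1] obtain from a logarithmic connection an action of some connected Lie group surjecting onto the given group.

All these criteria assume completeness. Moreover, the statements for reductive $G$ in [BDP] and [DKP] need correction, as Example 2.1 shows.

### New results

Call a $G$-bundle $P$ **$n$-equivariant** if the action $(t,x)\mapsto t^n x$ lifts to an action of $T$ on $P$ commuting with $G$. The least such $n\ge1$ is the **level** of $P$.

Let $S\subset G$ be a maximal torus and $\Phi$ the set of nonzero weights of $S$ on $\operatorname{Lie}G$. For $\Psi\subset\Phi$ put $Z_\Psi=\bigcap_{\alpha\in\Psi}\ker\alpha\subset S$. Define the finite set
$$\mathcal L(G)=\{\text{orders of elements of }Z_\Psi/Z_\Psi^0\ :\ \Psi\subset\Phi\}.$$

**Theorem A.** *For arbitrary $X$ and $G$, the following conditions on a $G$-bundle $P$ are equivalent.*

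1. *$P$ admits a logarithmic connection.*
2. *There are an integer $n\geq 1$, an $n$-equivariant $G$-bundle $P_0$ on $X$, and a surjective étale map $\widetilde Y\to Y$ such that $P\cong P_0$ over $X\times_Y\widetilde Y$.*

*If $X$ is simply connected, one can take $n\in\mathcal L(G)$.*

A toric variety with a fixed point, in particular a complete one, is simply connected [Fu, §3.2]. Localization over $Y$ cannot be omitted, even for vector bundles with integrable connections (Example 2.2).

Call $\xi\in\mathfrak t=\operatorname{Lie}T=\operatorname{Hom}(M,k)$ *generic* if it is injective on $M$.

**Corollary.** *If $R=k$, the following are equivalent:*

* *$P$ has a logarithmic connection;*
* *$P$ has an integrable logarithmic connection;*
* *one generic $\xi$ lifts to a $G$-invariant vector field on $P$;*
* *$P$ is $n$-equivariant for some $n$.*

*If $X$ is complete, they are also equivalent to $t^*P\cong P$ for all $t\in T(k)$.*

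**Theorem B.** *For every $G$, the set of levels of $G$-bundles with logarithmic connection on complete toric varieties is exactly $\mathcal L(G)$. Each of these levels occurs on a smooth projective toric surface.*

*In particular, for connected reductive $G$, the equivalence asserted in [BDP, DKP] holds for all $X$ and $P$ considered there if and only if $G$ has connected centre and all its simple factors have type A.*

**Theorem C.** *In any characteristic, a vector bundle $E$ on any normal toric variety admits an equivariant structure if and only if $t^*E\cong E$ for all $t\in T(k)$.*

## 2. Two examples

The logarithmic tangent sheaf of $X$ is $\mathcal O_X\otimes\mathfrak t$ [Od, Proposition 3.1]. A logarithmic connection is therefore a linear choice of $G$-invariant lifts $\nabla_\xi$ to $P$ of the vector fields $\xi\in\mathfrak t$. It is integrable if the lifts commute. Differentiating an $n$-equivariant structure and dividing by $n$ gives an integrable logarithmic connection.

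**Example 2.1 (a cover of $T$ is necessary).** On $\mathbb P^1\times\mathbb P^1$, linearize $L=\mathcal O(1,-1)$. The weights of
$$H^1(L^2)=H^0(\mathcal O(2))\otimes H^1(\mathcal O(-2))$$
are three consecutive lattice points on a line. Choose an eigenvector whose weight is not in $2M$, and let
$$0\to L\to E\to L^{-1}\to0$$
be the corresponding extension. It defines an $\mathrm{SL}_2$-bundle $P$.

Since $\operatorname{Hom}(L,L^{-1})=0$, an equivariant structure on $P$ would preserve $L$ and induce the dual linearization on $L^{-1}$. The extension class would then have weight zero for some linearization of $L$. This is impossible, because changing the linearization changes the weight by an element of $2M$.

After composing the action with $t\mapsto t^2$, the weight doubles and can be cancelled. So $P$ has level $2$. It has an integrable logarithmic connection but no equivariant structure.

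The proof in [BDP, §4] places a group $T_{\mathcal A}$ in the connected centre of a Levi subgroup. Here $T_{\mathcal A}=\{\pm1\}$ and the Levi subgroup is $\mathrm{SL}_2$, so that step fails.

**Example 2.2 (localization over $Y$ is necessary).** Let $X=\mathbb P^1\times\mathbb P^1\times\mathbb A^1$, with coordinates $[a:b]$, $[u:v]$, $y$. Put $L_1=\mathcal O(1,-3)$ and $L_2=\mathcal O(0,1)$. Let
$$0\to L_1\to V\to L_2\to 0$$
have Čech class $y^2au^{-2}v^{-2}\in H^1(X,\mathcal O(1,-4))$. This class is an eigenvector, so $V$ is equivariant. There are no nonzero maps between $L_1$ and $L_2$, or from either to $\mathcal O$. Hence $\operatorname{End}V=k[y]$ and $\operatorname{Hom}(V,\mathcal O)=0$.

The connecting map $H^0(L_2)\to H^1(L_1)$ sends $u$ to $y^2au^{-1}v^{-2}$ and $v$ to $y^2au^{-2}v^{-1}$. Thus the image $\eta\in H^1(X,V)$ of $au^{-1}v^{-2}$ is an eigenvector with annihilator $(y^2)$. For $c\in k$, let $E_c$ be the extension of $\mathcal O$ by $V$ with class $(1+cy)\eta$.

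An isomorphism $E_c\cong E_{c'}$ preserves $V$ and acts on $V$ and $\mathcal O$ by constants, which forces $c=c'$. The translation $y\mapsto ty$ takes $E_1$ to $E_t$. So $E_1$ is not $n$-equivariant for any $n$.

However, $E_0$ is equivariant, and $E_1\cong E_0$ over both $\{y\ne-1\}$ and $\{y\ne0\}$. By Theorem A, $E_1$ has a logarithmic connection. It even has an integrable one: the torus of $\mathbb P^1\times\mathbb P^1$ acts on $E_1$, and we can average a lift of $y\partial_y$ over this torus.

## 3. Preliminaries

We use three standard results.

* **Tannaka duality** [DM, Theorem 3.2]. Through associated bundles $V\mapsto P_V$, $G$-bundles are equivalent to exact $k$-linear tensor functors from $\operatorname{Rep}G$ to quasi-coherent sheaves. The values of such a functor are dualizable, hence are vector bundles.
* **Artin approximation** [Ar, Theorem 1.12]. Let $W\to B$ be a morphism of finite type $k$-schemes. If two $G$-bundles on $W$ become isomorphic over the completed local ring at a closed point $b\in B$, they do so over an étale neighbourhood of $b$. The cited theorem applies because the functor of isomorphisms is locally of finite presentation.
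* **Automorphism groups** [Br, §4]. For complete $X$, the pairs $(t,f)$, where $f$ is a $G$-automorphism of $P$ covering $t\in T$, form a linear algebraic group $\mathcal G(P)$.

Write $D^\sigma$ for the sum of the invariant prime divisors not meeting $U_\sigma$. By normality, every vector bundle $E$ satisfies
$$E(U_\sigma)=\bigcup_n\Gamma(X,E(nD^\sigma)).\tag{1}$$

**Lemma 3.1.** *In any characteristic, $\Gamma(X,F)$ is a finite $R$-module for every torsion-free coherent sheaf $F$. If $F$ is locally free, there is an exact sequence $0\to F\to F_0\to F_1$ in which each $F_i$ is a finite sum of sheaves $\mathcal O(\Delta)$, with $\Delta$ an invariant Weil divisor.*

*Proof.* Embed $F|_T$ in a free sheaf. This gives $F\subset\mathcal O(nD)^r$ for large $n$. The module $\Gamma(\mathcal O(nD))$ is spanned by the lattice points of a rational polyhedron with recession cone $C$. It is finite over $R$ by Gordan's lemma.

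If $F$ is locally free, choose generators of $F^\vee(U_\sigma)$ for every $\sigma$. By (1) they extend to maps $F\to\mathcal O(nD^\sigma)$. Together they give a map $F\to F_0$ which is split injective on every chart. Its cokernel is torsion-free, so it embeds in some $F_1$. ∎

Let $a,p:T\times X\to X$ be the action and the projection.

**Lemma 3.2.** *If $P$ has a logarithmic connection and $y\in Y(k)$, then $a^*P\cong p^*P$ over an étale neighbourhood of $(1,y)$ in $T\times Y$.*

*Proof.* Choose a basis $\xi_i$ of $\mathfrak t$, and let $s=(s_i)$ be the corresponding exponential coordinates at $1\in T$. Let $T_j$ be the infinitesimal neighbourhoods of $1$. For a vector bundle $F$ on $T\times X$, we claim that
$$\Gamma(T\times X,F)\otimes_{\mathcal O(T)\otimes R}R[[s]]
\ \cong\ \varprojlim_j\Gamma(T_j\times X,F|_{T_j\times X}).\tag{2}$$
Both sides are left exact functors on coherent sheaves, since completion is exact. They agree on $p^*\mathcal O(\Delta)$, since $\Gamma(X,\mathcal O(\Delta))$ is finite over $R$. Lemma 3.1 for the toric variety $T\times X$ now gives (2).

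The operator $\exp(\sum s_i\nabla_{\xi_i})$ on $P_V$ is semilinear over $\exp(\sum s_i\xi_i)=a^*$. It therefore gives compatible isomorphisms $a^*P_V\to p^*P_V$ on the schemes $T_j\times X$. They are natural in $V$ and respect tensor products by the Leibniz rule. Integrability is not needed here.

By (2) and flat base change, these maps come from unique maps over $\operatorname{Spec}R[[s]]$. Uniqueness preserves naturality and tensor compatibility. Tannaka duality gives $a^*P\cong p^*P$ over $\operatorname{Spec}R[[s]]$, and Artin approximation finishes the proof. ∎

## 4. Proof of Theorem A

### 4.1. Condition 2 implies condition 1

The obstruction to lifting $\xi\in\mathfrak t$ is its image in $H^1(X,\operatorname{ad}P)$ under the connecting map of the Atiyah sequence. We may take $\widetilde Y=\operatorname{Spec}\widetilde R$ affine. The Atiyah sequence commutes with étale pullback, and $P_0$ has a logarithmic connection. So the obstruction vanishes in
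$$H^1(X\times_Y\widetilde Y,\operatorname{ad}P)=H^1(X,\operatorname{ad}P)\otimes_R\widetilde R.$$
It is zero by faithful flatness.

### 4.2. Construction of the equivariant model

Assume for now that the rays of the fan span. Then $C$ is pointed, and the nonconstant monomials span a maximal ideal $\mathfrak m\subset R$. The $\mathfrak m$-adic completion is $\widehat R=\prod_{m\in C\cap M}k\chi^m$.

Fix a generic $\xi$, and use it to regard $M$ as a subgroup of $(k,+)$. We will extract a $k$-grading from the single operator $\nabla=\nabla_\xi$. The idea of obtaining gradings from derivations of complete local rings goes back to K. Saito and to Scheja–Wiebe.

A nonzero homogeneous element of a $k$-graded $R$-module has a proper monomial annihilator, which lies in $\mathfrak m$. Since $\widehat R$ is flat over $R$, we obtain:

> $(*)$ A complex of $k$-graded $R$-modules is exact if it becomes exact after tensoring with $\widehat R$.

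Let $N$ be an $R$-module with an operator satisfying $\nabla(rn)=\xi(r)n+r\nabla n$. Assume that $N$ is a union of $\nabla$-stable finite submodules. Define $N^\natural$ to be the sum of the generalized eigenspaces of $\nabla$ in $N\otimes_R\widehat R$. It is a $k$-graded $R$-module.

**Lemma 4.1.** *The natural map $N^\natural\otimes_R\widehat R\to N\otimes_R\widehat R$ is an isomorphism.*

*Proof.* By flatness and passage to unions, we may assume $N$ is finite. The eigenvalues on $\mathfrak m^jN/\mathfrak m^{j+1}N$ have the form $m+\mu$, where $\chi^m\in\mathfrak m^j\setminus\mathfrak m^{j+1}$ and $\mu$ is an eigenvalue on $N/\mathfrak mN$. Each scalar therefore occurs for only finitely many $j$. Decomposing the finite-dimensional spaces $N/\mathfrak m^jN$ and passing to the limit gives
$$\widehat N=\prod_{\lambda\in k}\widehat N_\lambda,\qquad N^\natural=\bigoplus_{\lambda\in k}\widehat N_\lambda,$$
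with finite-dimensional generalized eigenspaces $\widehat N_\lambda$.

Choose homogeneous elements of $\widehat N$ lifting a basis of $N/\mathfrak mN$. They define a surjection $\widehat R^r\to\widehat N$, which is the product of its homogeneous components once the degrees of the generators are shifted. Hence $R^r\to N^\natural$ is surjective, and its kernel $K$ is dense in the kernel of $\widehat R^r\to\widehat N$. The submodule $K\widehat R$ is closed, so it equals the latter kernel. ∎

By (1) and Lemma 3.1, this applies to $N=P_V(U_\sigma)$. For a face $\tau\subset\sigma$, consider the natural graded maps
$$\mathcal O(U_\sigma)\to\mathcal O(U_\sigma)^\natural,$$
$$P_V(U_\sigma)^\natural\otimes_{\mathcal O(U_\sigma)}\mathcal O(U_\tau)\to P_V(U_\tau)^\natural,$$
$$P_V(U_\sigma)^\natural\otimes_{\mathcal O(U_\sigma)}P_W(U_\sigma)^\natural\to P_{V\otimes W}(U_\sigma)^\natural.$$
They become isomorphisms after tensoring with $\widehat R$, so they are isomorphisms by $(*)$. The modules thus glue to sheaves $P_V^\natural$, and $V\mapsto P_V^\natural$ is a tensor functor. It is exact, again by $(*)$. It therefore defines a $G$-bundle $P_0$ on $X$, and Lemma 4.1 gives
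$$P_0\cong P\quad\text{over }X\times_Y\operatorname{Spec}\widehat R.\tag{3}$$

For a faithful $V$, the degrees occurring in $P_V^\natural$ lie in finitely many cosets of $M$. Every representation is a subquotient of a sum of tensor products of $V$ and $V^\vee$. So all degrees, for all representations, lie in one finitely generated group $M'$ with $M\subset M'\subset k$.

The gradings are natural and respect tensor products. They therefore give an action of $\operatorname{Spec}k[M']$ on $P_0$, covering its action on $X$ through $T$. For some $n\ge1$, multiplication by $n$ on $M$ extends to a homomorphism $M'\to M$. Hence $P_0$ is $n$-equivariant.

### 4.3. Condition 1 implies condition 2

Say that two bundles *agree at* $y\in Y(k)$ if they are isomorphic over an étale neighbourhood of $y$. This is an open condition on $y$.

Write $X=X'\times T''$, where $T''$ is a torus and the rays of $X'$ span. Then $Y=Y'\times T''$. The bundle $P'=P|_{X'\times1}$ inherits a logarithmic connection. By (3) and Artin approximation, it agrees with an $n$-equivariant bundle $P'_0$ at the fixed point $y'_0\in Y'$. Let $P_0$ be the pullback of $P_0'$ to $X$.

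Restrict the isomorphism of Lemma 3.2 to $T''\times(X'\times1)$. This shows that $P$ agrees with the pullback of $P'$ at $y_0=(y'_0,1)$. Hence the open set $U\subset Y$ where $P$ and $P_0$ agree contains $y_0$.

The point $y_0$ lies in the closure of every orbit, so $U$ meets every orbit. Given $y\in Y(k)$, a general $t\in T$ therefore satisfies $ty\in U$. For such $t$, the bundle $t^*P$ agrees with $t^*P_0\cong P_0$ at $y$. By Lemma 3.2, $P$ also agrees with $t^*P$ at $y$ for general $t$. Thus $y\in U$, and $U=Y$.

### 4.4. The bound on the level

The following argument refines the central twisting used in [BDP].

**Lemma 4.2.** *If $X$ is simply connected and $P$ has level $n$, then $n\in\mathcal L(G)$.*

*Proof.* Fix an $n$-equivariant structure. The finite group $K=T[n]$ acts trivially on $X$. For $x\in P$, define $\varphi_x:K\to G$ by $\kappa x=x\varphi_x(\kappa)$. This gives a $T$-invariant, $G$-equivariant morphism $P\to\operatorname{Hom}(K,G)$.

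Conjugacy classes in $\operatorname{Hom}(K,G)$ are open and closed, since $H^1(K,\operatorname{Lie}G)=0$. As $X$ is connected, the image is a single class. The fibre $Q$ over a member $\varphi$ of this class is a $T$-stable reduction of $P$ to the centralizer $Z_G(\varphi)$.

Put $H=Z_G(\varphi)^0$. The finite étale cover $Q/H\to X$ is trivial, so a connected component $Q^0$ of $Q$ is an $H$-bundle. The connected group $T$ preserves $Q^0$. In particular $K$ does, which gives $\varphi(K)\subset H$.

The elements of $\varphi(K)$ are semisimple and central in $H$, so they lie in every maximal torus $S$ of $H$. Any torus of $G$ containing $S$ centralizes $\varphi(K)$, so $S$ is maximal in $G$. Let $\Psi$ be the set of nonzero weights of $S$ on $\operatorname{Lie}H$. Then $Z=Z_\Psi$ is central in $H$ and contains $\varphi(K)$.

The group $T\times Z$ acts on $Q^0$ by $(t,z)x=txz^{-1}$, and the graph of $\varphi$ acts trivially. The quotient $T^+$ by this graph is diagonalizable and acts on $P=Q^0\times^HG$. It fits into an exact sequence
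$$1\to Z\to T^+\to T\to1,\qquad (t,z)\mapsto t^n.$$

Let $d$ be the order of the dual extension in $\operatorname{Ext}^1(X^*(Z),M)$. The map $t\mapsto t^j$ lifts to a homomorphism $T\to T^+$ exactly when $d\mid j$. Thus $d\mid n$ and $P$ is $d$-equivariant, so $d=n$. The Ext group is killed by the exponent of $Z/Z^0$. Hence $n\in\mathcal L(G)$. ∎

This completes the proof of Theorem A.

*Proof of the Corollary.* If $R=k$, then (3) says $P\cong P_0$, and §4.2 used only one generic lift. Together with the first paragraph of §2, this proves the four equivalences. An $n$-equivariant bundle is isomorphic to all its translates. Conversely, if $X$ is complete and $P$ is isomorphic to all its translates, then $\mathcal G(P)\to T$ is surjective. So is its differential, and hence every $\xi$ lifts. ∎

## 5. Proof of Theorem B

By the Corollary and Lemma 4.2, every level lies in $\mathcal L(G)$. Conversely, let $d$ be the order of an element of $Z/Z^0$, where $Z=Z_\Psi$. We construct a bundle of level $d$ by gluing along homomorphisms of tori, as in the classifications of toric bundles by Kaneyama, Biswas–Dey–Poddar and Kaveh–Manon.

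**Group data.** Since $Z\cong Z^0\times Z/Z^0$, there is an embedding $\iota:\mu_d\to Z$ whose image meets $Z^0$ trivially.

The intersection of all maximal tori of $H=Z_G(Z)^0$ contains $Z$. This intersection is diagonalizable and normal in the connected group $H$, hence central. It is therefore killed by every $\alpha\in\Psi$, and so equals $Z$. Thus there are maximal tori $S_1,\dots,S_r$ of $G$ with $\bigcap S_j=Z$.

For each $j$ choose cocharacters $\theta_j,\nu_j$ of $S_j$ such that $\theta_j|_{\mu_d}=\iota$ and $\nu_j$ pairs nontrivially with every nonzero weight on $\operatorname{Lie}G$. Then $Z_G(\nu_j)^0=Z_G(S_j)^0$, and $S_j$ is the only maximal torus of this group. Put $S_0=S_1$ and $\theta_0=\theta_1$.

**The surface.** Let $T=\widetilde T=\mathbb G_m^2$, and define $q:\widetilde T\to T$ by $q(t_1,t_2)=(t_1^d,t_2)$. For $0\le i\le3r$, the cocharacter $v_i=(di,1)$ of $T$ lifts to $\tilde v_i=(i,1)$. Choose a smooth complete fan containing the rays through all the $v_i$. Its surface $X$ is projective.

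The rays $v_0,v_3,\dots,v_{3r}$ cut the plane into sectors. Give the number $j$ to the sector between $v_{3j-3}$ and $v_{3j}$, and the number $0$ to the remaining one. Put
$$\lambda_{3j}=0,\qquad\lambda_{3j-2}=\nu_j,\qquad\lambda_{3j-1}=-\nu_j.$$

For a maximal cone $\sigma$ in sector $j$, define $\psi_\sigma:T\to S_j$ on the two primitive generators of $\sigma$. A generator equal to some $v_i$ is sent to $\lambda_i-i\theta_j$, and any other generator is sent to $0$. Define $\varphi_\sigma:\widetilde T\to S_j$ by
$$\varphi_\sigma(t)=\theta_j(t_1)\,\psi_\sigma(q(t)).$$
Then $\varphi_\sigma|_{\ker q}=\iota$, and $\varphi_\sigma\circ\tilde v_i=\lambda_i$ whenever $v_i\in\sigma$.

**The bundle.** The formula
$$g_{\sigma\tau}(q(t))=\varphi_\sigma(t)^{-1}\varphi_\tau(t)$$
defines a cocycle of maps $T\to G$. Suppose $\sigma$ and $\tau$ share a ray $v$. If they lie in the same sector, then $\psi_\sigma\circ v=\psi_\tau\circ v$. Otherwise $v=v_{3j}$ for some $j$, and both $\varphi_\sigma$ and $\varphi_\tau$ kill $\tilde v_{3j}$. In either case $g_{\sigma\tau}$ is invariant under $v(\mathbb G_m)$, so it extends to $U_\sigma\cap U_\tau\cong\mathbb A^1\times\mathbb G_m$.

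We obtain a $G$-bundle $P$ with local sections satisfying $s_\tau=s_\sigma g_{\sigma\tau}$. The formula
$$(t,z)\cdot s_\sigma(x)=s_\sigma(q(t)x)\,\varphi_\sigma(t)^{-1}z$$
defines a homomorphism $\widetilde T\times Z^0\to\mathcal G(P)$. It is injective by the choice of $\iota$.

**This torus is maximal in $\mathcal G(P)$.** Let $T_1$ be a torus containing it, and put $B=\ker(T_1\to T)^0$. The point $x_0=s_\sigma(1)$ is independent of $\sigma$. For $b\in B$ write $bx_0=x_0\gamma$. Since $b$ commutes with $\widetilde T$,
$$b\,s_\sigma(q(t))=s_\sigma(q(t))\,\varphi_\sigma(t)^{-1}\gamma\,\varphi_\sigma(t).$$
Hence $b\mapsto\gamma$ embeds $B$ in $G$.

Take $t=\tilde v_i(c)$ with $i=3j-2$ and $i=3j-1$, each time in a chart with $v_i\in\sigma$. Regularity of $b$ shows that $\nu_j(c)\gamma\nu_j(c)^{-1}$ has limits at both $c=0$ and $c=\infty$. It is thus constant, because $G$ is affine. So the image of $B$ is a torus centralizing $\nu_j$, and it lies in $S_j$. This holds for every $j$, so $\dim B\le\dim Z^0$ and $T_1=\widetilde T\times Z^0$.

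**The level.** An $n$-equivariant structure is a homomorphism $T\to\mathcal G(P)$ lifting $t\mapsto t^n$. It can be conjugated into $\widetilde T\times Z^0$ without changing its projection to $T$. So one exists exactly when $t\mapsto t^n$ factors through $q$, that is, when $d\mid n$. Thus $P$ has level $d$, and in particular has a logarithmic connection.

**Reductive groups.** We have $\mathcal L(G)=\{1\}$ exactly when every $X^*(S)/\mathbb Z\Psi$ is torsion-free. For connected reductive $G$, the case $\Psi=\Phi$ says that the centre is connected. Given this, the condition is that every $\mathbb Z\Phi/\mathbb Z\Psi$ be torsion-free.

This holds in type A, because a quotient of $\mathbb Z^n$ by vectors $e_i-e_j$ is free. In every other irreducible type, some simple root has coefficient $c>1$ in the highest root. Replacing that simple root by the highest root gives a set $\Psi$ with quotient $\mathbb Z/c$. ∎

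## 6. Proof of Theorem C

The characteristic is now arbitrary. Without completeness, $\operatorname{Aut}E$ can be infinite-dimensional, so the usual argument with maximal tori is unavailable. We instead prove a statement about projective modules over graded algebras, using two known results.

* **Gubeladze's theorem** [Gu]. If $F$ is a rational polyhedral cone, possibly containing lines, then finitely generated projective $k[F\cap M]$-modules are free.
* **Formal gluing** [St, Tag 05E5]. Let $A$ be a Noetherian commutative ring, with $f$-adic completion $\widehat A$. An $A$-module is equivalent to a module over $A_f$, a module over $\widehat A$, and an isomorphism between them over $\widehat A[1/f]$. By functoriality, the same holds for modules over a finite $A$-algebra.

### 6.1. An approximation lemma

Let $A=k[F\cap M]$, where $F$ is not a linear subspace. Let $f$ be a monomial with exponent in the relative interior of $F$. The ideal $J=\sqrt{(f)}$ is spanned by all such monomials. Put $B=\widehat A[1/f]$ and $\mathbf d(w)=\operatorname{diag}(w,1,\dots,1)$.

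**Lemma 6.1.** *For $n\ge1$, every $g\in\mathrm{GL}_r(B)$ can be written as $g=\gamma\,\mathbf d(w)\,h$ with*
$$\gamma\in\mathrm{GL}_r(A_f),\qquad w\in1+J\widehat A,\qquad h\in1+f^n\mathrm{Mat}_r(\widehat A).$$

*Proof.* Gluing free modules along $g$ gives a finitely generated projective $A$-module, which is free. Hence $g\in\mathrm{GL}_r(A_f)\mathrm{GL}_r(\widehat A)$, and we may assume $g\in\mathrm{GL}_r(\widehat A)$.

Next, $\mathrm{GL}_r(A)\to\mathrm{GL}_r(A/J)$ is surjective. We use a retraction argument of the kind Vorst used for discrete Hodge algebras. For the facets $F_1,\dots,F_l$ of $F$, let $\pi_j$ be the ring endomorphism of $A/J$ that kills the monomials outside $F_j$ and fixes the others. These endomorphisms commute, are idempotent, and have zero common kernel.

Given $g_0\in\mathrm{GL}_r(A/J)$, put $g_j=\pi_j(g_{j-1})^{-1}g_{j-1}$. Inductively $\pi_i(g_j)=1$ for $i\le j$, so $g_l=1$. Thus $g_0$ is a product of invertible matrices over the rings $k[F_j\cap M]$. These are subrings of $A$, so $g_0$ lifts.

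We may therefore assume $g\equiv1\pmod{J\widehat A}$. Modulo $f^n$ the ideal $J$ is nilpotent, so Gaussian elimination and Whitehead's lemma write $g$ as a product of elementary matrices times $\mathbf d(\det g)$. Lifting the elementary matrices to $A$ proves the lemma. ∎

### 6.2. Invariant projective modules

**Proposition 6.2.** *Let $\Lambda$ be an $M$-graded $R$-algebra, finite as an $R$-module and not necessarily commutative. Let $P$ be a finitely generated projective right $\Lambda$-module which is isomorphic to its twist by every $t\in T(k)$. Then $P\cong\bigoplus_i e_i\Lambda$ for idempotents $e_i$ of degree zero.*

*Proof.* Write $\Lambda_{\rm red}$ for the quotient by the largest nilpotent ideal. That ideal is $T(k)$-stable, hence graded. Isomorphism of projective modules can be tested modulo nilpotent ideals.

*Step 1: algebras over an orbit.* Suppose a graded algebra $\Theta$ is finite over $k[M_1]$, where $M=M_1\oplus M_2$. Then $\Theta=\Theta'\otimes_k k[M_1]$, where $\Theta'=\bigoplus_{m\in M_2}\Theta_m$ is finite-dimensional. So $\Theta_{\rm red}$ is a product of matrix algebras over $k[M_1]$.

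The torus acts on each matrix factor of $\Theta'_{\rm red}$ through a torus of a projective linear group, so it fixes a rank one idempotent. By Morita equivalence and Gubeladze's theorem, every finitely generated projective $\Theta_{\rm red}$-module is a sum of modules generated by these degree zero idempotents. In particular, it is determined by its ranks on the factors.

*Step 2: the graded model.* Let $I\subset R$ be spanned by the noninvertible monomials. Step 1 applies to $\Lambda/I\Lambda$. Degree zero idempotents of $(\Lambda/I\Lambda)_{\rm red}$ lift to the finite-dimensional algebra $\Lambda_0$. We obtain a graded module $Q=\bigoplus e_i\Lambda$ with $P/IP\cong Q/IQ$.

Suppose $P\not\cong Q$. Choose a monomial ideal $\mathfrak a\subset I$ maximal subject to $P/\mathfrak aP\not\cong Q/\mathfrak aQ$. It is radical and different from $I$. A minimal prime over it corresponds to a face $F$ of $C$ which is not a linear subspace. Take $A,f,J,B$ as in §6.1. The monomial $f$ lies in $I\setminus\mathfrak a$ and kills the kernel of $R/\mathfrak a\to A$.

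Replace $\Lambda$ by $(\Lambda/\mathfrak a\Lambda)_{\rm red}$, and replace $P,Q$ by the induced modules. We will show that now $P\cong Q$, a contradiction.

*Step 3: a double coset.* Maximality of $\mathfrak a$ gives $P/fP\cong Q/fQ$. By projectivity, the $f$-adic completions $\widehat P$ and $\widehat Q$ are isomorphic.

The central localization $\Lambda_f$ has no nonzero nilpotent ideal, so by Step 1 it is a product of matrix algebras over $A_f$. The ranks of $P_f$ and $Q_f$ on each factor agree, because they agree after extension to the nonzero ring $B$. Hence $P_f\cong Q_f$.

Put $\Gamma=\operatorname{End}_\Lambda Q$, and write $\Gamma_f=\prod_{i=1}^s\mathrm{Mat}_{r_i}(A_f)$ with all $r_i\ge1$. Let $\mathbf H=\prod\mathrm{GL}_{r_i}$, and let $U\subset\mathbf H(B)$ be the image of $\widehat\Gamma^\times$. By formal gluing, the isomorphism class of $P$ corresponds to a double coset
$$[g]\in\mathbf H(A_f)\backslash\mathbf H(B)/U,$$
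with $Q$ corresponding to $[1]$. Since $Q$ is graded, $T(k)$ acts on this set, compatibly with twisting modules. By hypothesis it fixes $[g]$.

Some power of $f$ times each matrix unit lies in the image of $\Gamma$, and $1+f\widehat\Gamma$ consists of units. So for some $n\ge1$,
$$U\supset\prod_i\bigl(1+f^n\mathrm{Mat}_{r_i}(\widehat A)\bigr).\tag{4}$$

*Step 4: the determinant obstruction vanishes.* Consider the abelian group
$$\Omega=(B^\times)^s\big/\bigl((A_f^\times)^s\cdot\det U\bigr).$$
The determinant of a matrix algebra is intrinsic, so it commutes with the action of $T(k)$. Thus the class $\omega\in\Omega$ of $\det g$ is $T(k)$-fixed.

By (4) and Lemma 6.1 with $r=1$, the group $\Omega$ is an equivariant quotient of $W=(1+J/(f^n))^s$. The powers of $J$ give a finite filtration of $W$. Its successive quotients are additive groups that are sums of weight spaces, and all the weights are nonzero because $1\notin J$.

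For $m\ne0$, choose $t,t'\in T(k)$ with $\chi^m(t)+\chi^m(t')=1$. The element
$$[t]+[t']-[1]\in\mathbb Z[T(k)]$$
kills every vector of weight $m$, and it fixes $\omega$. Going down the filtration, we find a finite product of such elements that kills a chosen lift of $\omega$ to $W$. This product still fixes $\omega$, so $\omega$ is trivial.

*Step 5: conclusion.* We may now choose the representative $g$ with determinant $1$ in each factor. In each factor write $g=\gamma\,\mathbf d(w)\,h$ by Lemma 6.1. Then $w=(\det\gamma)^{-1}(\det h)^{-1}$, so
$$g=\bigl(\gamma\,\mathbf d(\det\gamma)^{-1}\bigr)\bigl(\mathbf d(\det h)^{-1}h\bigr).$$
By (4), this lies in $\mathbf H(A_f)\,U$. Hence $P\cong Q$. ∎

### 6.3. From modules to bundles

An equivariant bundle is isomorphic to its translates. Conversely, assume $t^*E\cong E$ for all $t$.

Apply Lemma 3.1 to $F=\mathcal Hom(p^*E,a^*E)$ on $T\times X$. This gives $0\to F\to F_0\to F_1$, with the $F_i$ pulled back from $X$. By generic flatness, the cokernels of $F_0\to F_1$ and of $\Gamma(F_0)\to\Gamma(F_1)$ are flat over a dense open subset of $T$. For $t$ in this subset, both kernels commute with restriction to $t$, so
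$$\Gamma(T\times X,F)\otimes_{\mathcal O(T)}k(t)=\operatorname{Hom}(E,t^*E).$$
Hence some map $p^*E\to a^*E$ restricts to an isomorphism at such a $t$.

By adjunction, this isomorphism factors as
$$E\to p_*a^*E\to t^*E.$$
For the action $u(t,x)=(tu^{-1},ux)$ on $T\times X$, the map $a$ is invariant and $p$ is equivariant. So $p_*a^*E$ is an equivariant torsion-free quasi-coherent sheaf. It is the union of its coherent equivariant subsheaves, and one of them, $N$, contains the image of $E$. Thus $E$ is a direct summand of the underlying sheaf of $N$.

By Lemma 3.1, $\Lambda=\operatorname{End}N$ is a finite graded $R$-algebra. The module $\operatorname{Hom}(N,E)$ is finitely generated and projective over $\Lambda$, and it is isomorphic to all its twists. By Proposition 6.2, it is isomorphic to $\bigoplus e_i\Lambda$ with the $e_i$ of degree zero.

The functor $\operatorname{Hom}(N,-)$ is fully faithful on direct summands of finite sums of copies of $N$. Therefore $E\cong\bigoplus e_iN$, and each $e_iN$ is equivariant. ∎
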